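\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{The Gauss--Bonnet--Chern theorem on supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
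A Gauss--Bonnet--Chern theorem is proved for compact Riemannian supermanifolds of arbitrary dimension $m|2n$. The integrand is built from a distribution in the sectional curvature of odd planes, and is homogeneous of degree $(m-2n)/2$ in the curvature. The formula holds for an open and dense set of metrics. For metrics of positive odd curvature it extends to domains with boundary. We also show that the Euler characteristic is, up to a factor, the only curvature integral independent of the metric, and that no polynomial or everywhere smooth function of the curvature represents it.
\end{abstract}

\textbf{MSC 2020 :} 58C50, 58A50, 53C65, 57R20, 46F10\\
\noindent
\textbf{Keywords :} Gauss--Bonnet theorem, supermanifold, Berezin integral, superdimension, supersphere, distributions

\section{Introduction}

Many formulas of classical analysis remain valid on the superspace $\mR^{m|2n}$ once the dimension is replaced by the superdimension $M=m-2n$. Pizzetti's formula for the integral over the sphere is an example (see \cite{DBS}). In \cite{CDS}, Coulembier, De Bie and Sommen derived it from a geometric definition. They integrated over the superball and the supersphere by expanding the Heaviside and Dirac distributions in Taylor series in the anticommuting variables. Their method was carried over to general domains and surfaces in \cite{GS}, and divergence theorems on Riemannian supermanifolds were obtained in \cite{Gr}.

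On ordinary manifolds, the theorem that ties such integrals to topology is that of Gauss, Bonnet and Chern \cite{Ch1,Ch2}. To our knowledge it has had no counterpart on supermanifolds. The closest work shows where the difficulty lies. Khudaverdian \cite{Kh} found that the polynomial in the tube formula for a hypersurface, whose top coefficient is the Gauss--Bonnet integrand, becomes a rational function in superspace. Lavaud \cite{La1,La2} constructed a superpfaffian and an equivariant Euler form, but these are generalized functions on the Lie superalgebra of a symmetry group, which a general metric does not have. Supermanifolds also appear in several proofs of the classical theorem (see \cite{MQ,BE,Ly}), where the Riemannian manifold itself is purely bosonic.

Let $X$ be a compact Riemannian supermanifold of dimension $m|2n$, $n\ge1$, with underlying manifold $X_0$. We consider three problems:
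\begin{itemize}
\item \textbf{P1}: find a function of the curvature tensor whose Berezin integral over $X$ is the Euler characteristic $\chi(X_0)$
\item \textbf{P2}: find the boundary term for a domain given by an inequality $\nu\ge0$
\item \textbf{P3}: determine all curvature integrals that do not depend on the metric, and decide whether Chern's polynomial in dimension $M$ gives one.
\end{itemize}
The function in \textbf{P1} has to be invariant under the whole supergroup $OSp(m|2n)$. One cannot simply multiply the classical integrand of $X_0$ by the product of the odd coordinates.

Here is the solution of \textbf{P1}, for $m$ even. On a pair of odd tangent vectors $\psi_1,\psi_2$ the curvature defines the quartic form
\[
\cK=\tfrac12\, g\big(R(\psi_1,\psi_1)\psi_2,\psi_2\big).
\]
The pair has $2m$ anticommuting components $\eta$, and its commuting components span an oriented plane $\sigma$ in $\mR^{2n}$. The numerical part $K$ of $\cK$ plays the role of the sectional curvature of $\sigma$. Put
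\begin{equation}
\label{phi}
\varphi_M(u)=\begin{cases}\Gamma(-M/2)\,u^{M/2}&\mbox{if }M<0\\[1mm]
\dfrac{(-1)^{M/2+1}}{(M/2)!}\,u^{M/2}\log|u|&\mbox{if }M\ge0,\end{cases}
\end{equation}
where negative powers are finite part distributions, and expand $\varphi_M(\cK)$ in its Taylor series around $K$. We prove that
\begin{equation}
\label{main}
\chi(X_0)=-\frac{(4\pi)^{-M/2}}{2\,(2n-2)!}\int_X dV\int d\sigma\int d\eta\;\varphi_M(\cK)
\end{equation}
whenever $0$ is a regular value of $K$. The inner integrals are taken in an orthonormal frame, and $d\sigma$ is the rotation invariant probability measure. The condition on $K$ holds for an open and dense set of metrics, and some condition of this kind is unavoidable.

Problem \textbf{P2} is solved for metrics with $K>0$, which exist on every supermanifold that carries a metric. For such metrics we also solve \textbf{P3}: every invariant curvature integral is a multiple of $\chi(X_0)$, and it vanishes if the integrand is a polynomial. So the superdimension fixes the degree of the Gauss--Bonnet integrand, but substituting it in the classical formula does not give an invariant.

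The proof of (\ref{main}) deforms the integrand by a Morse function. This idea goes back to Witten \cite{Wi} and Mathai and Quillen \cite{MQ}, and we use it in a form close to that of Berwick-Evans \cite{BE}. On a supermanifold it meets a new obstacle. The integral over $\psi_1,\psi_2$ now has commuting directions, and it diverges because the integrand is invariant under the noncompact group $SL_2(\mR)$. We replace it by an integral over a cone of decomposable bivectors, and show that integration by parts remains valid.

Section 2 fixes the conventions. The integral over pairs of odd vectors is constructed in section 3, and the Euler density in section 4. Section 5 contains the Gauss--Bonnet formulas, which solve \textbf{P1} and \textbf{P2}, and an application to hypersurfaces. Problem \textbf{P3} is treated in section 6.

\section{Preliminaries}

We follow the sign rule and conventions of \cite{DM}. Functions are complex valued, so a supermanifold $X$ of dimension $m|2n$ has charts $x=(y,\theta)$ with function algebra $C^\infty(U,\mC)\otimes\Lambda_{2n}$, $U\subset\mR^m$. A real supermanifold is viewed through its complexification. We assume $n\ge1$ and write $M=m-2n$. The \emph{body} of an expression is obtained by setting all anticommuting variables to zero. Along $X_0$ the tangent bundle is $(TX_0\otimes\mC)\oplus E$, where the odd part $E$ is a complex vector bundle of rank $2n$.

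A \emph{metric} is an even, supersymmetric, nondegenerate bilinear form $g$ on $TX$ which is real and positive definite on $TX_0$. Any even supersymmetric form restricts to a skew form on $E$. We call this its \emph{odd part} and regard it as a linear function on $\Lambda^2E$.

The Levi-Civita connection $\nabla$ and its curvature $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$ have the usual properties (see \cite{Go}). For an odd vector $\psi$ the endomorphism $R(\psi,\psi)$ is even and skew, and the Bianchi and Ricci identities give
\begin{equation}
\label{bianchi}
R(\psi,\psi)\psi=0,\qquad(\nabla_\psi R)(\psi,\psi)=0,\qquad\nabla^2_{\psi,\psi}Y=\tfrac12R(\psi,\psi)Y.
\end{equation}
For an even function $f$, the gradient is denoted by $\nabla f$ and the Hessian by $\nabla^2f(Y,Z)=g(\nabla_Y\nabla f,Z)$. We write $|Y|^2=g(Y,Y)$ for even $Y$.

The Riemannian volume $dV$ is $(\Ber g)^{1/2}$ times the Berezin measure of a chart, normalized by
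\begin{equation}
\label{gauss}
\int_{T_xX}e^{-|v|^2/2}\,dV=(2\pi)^{M/2}.
\end{equation}
On flat superspace this is the integral of \cite{CDS}. For a compactly supported vector field $Y$ one has the divergence theorem $\int_X\str(\nabla Y)\,dV=0$ (see \cite{Gr}).

Let $\nu$ be an even function with real body $\nu_0$, such that $0$ is a regular value of $\nu_0$. If $u$ is a distribution on $\mR$ which is smooth away from $0$, we define, as in \cite{CDS,GS},
\[
u(\nu)=\sum_{j\ge0}\frac{(\nu-\nu_0)^j}{j!}\,u^{(j)}(\nu_0).
\]
This finite sum is the limit of $u_\epsilon(\nu)$ for mollifications $u_\epsilon$ of $u$. It is therefore independent of the chart and obeys the chain rule. In particular the Heaviside distribution satisfies $YH(\nu)=\delta(\nu)\,Y\nu$.

We will use the first fundamental theorem for $SL_2$ (see \cite{We}) in the following form. Let $SL_2$ act on the index $A$ of a pair of vectors $z_A\in\mC^{2n}$, $A=1,2$. Then every invariant polynomial is a polynomial in $\xi=z_1\wedge z_2$. Every covariant with values in $\mC^2$ is a combination of the pairs $(z_1^\alpha,z_2^\alpha)$ with invariant coefficients.

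\section{Integration over pairs of odd vectors}

\subsection{The cone of odd planes}

\begin{definition}
A conjugation is an antilinear bundle map $\tau:E\to E$ with $\tau^2=1$ (real type) or $\tau^2=-1$ (quaternionic type). Its cone $\cN\subset\Lambda^2E$ consists of the decomposable bivectors fixed by $\tau$. A skew form on $E$ is $\tau$-real if it is real on the bivectors fixed by $\tau$.
\end{definition}

A real supermanifold has a natural conjugation of real type, and this is the case needed for (\ref{main}). The quaternionic type will be needed for the supersphere.

Locally $E=\mC^{2n}$ with $\tau z=\bar z$ or $\tau z=J\bar z$, where $J$ is the standard symplectic matrix. The group $G_\tau$ commuting with $\tau$ is $GL_{2n}(\mR)$ or $GL_n(\mH)$. Let $C_0$ be the standard symplectic form, with the sign in quaternionic type chosen so that $C_0(z\wedge\tau z)=|z|^2$. Its orbit $\cU$ under $G_\tau$ is open in the space of $\tau$-real forms.

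The nonzero elements of $\cN$ are $\xi=t\sigma$ with $t>0$. In real type $\sigma=a\wedge b$ with $a,b\in\mR^{2n}$ orthonormal. In quaternionic type $\sigma=\pm z\wedge\tau z$ with $|z|=1$. Let $d\sigma$ be the probability measure invariant under $\sigma\to-\sigma$ and under the unitary elements of $G_\tau$. We put
\[
d\mu=c_\tau\,t^{2n-1}dt\,d\sigma,\qquad
c_\tau=\begin{cases}-1/(2n-2)!&\mbox{in real type}\\(-1)^n/(2n-1)!&\mbox{in quaternionic type.}\end{cases}
\]
A quadratic form $K$ on $\Lambda^2\mC^{2n}$ is called \emph{positive} if $\Real K>0$ on $\cN\setminus0$.

\begin{lemma}
\label{cone}
The measure $\mu$ has the following properties.

(i) For $a\in G_\tau$ one has $\int F(a\xi)\,d\mu=(\det a)^{-2}\int F\,d\mu$.

(ii) Let $C$ range over a compact subset of $\cU$, and $K$ over a compact set of positive forms. For each polynomial $p$ the integrals
\[
\int_\cN p(\xi)\,e^{iC(\xi)-\epsilon K(\xi)}\,d\mu,\qquad0<\epsilon\le1,
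\]
are uniformly bounded. For $p=1$ they converge uniformly to $1/\det C$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
In real type, divide the Lebesgue measure on pairs of independent vectors in $\mR^{2n}$ by the Haar measure of $SL_2(\mR)$. In quaternionic type, add the images of the Lebesgue measure on $\mC^{2n}$ under $z\to\pm z\wedge\tau z$. In both cases we get a measure on $\cN$ which transforms as in (i). It is homogeneous of degree $2n$ and has the symmetries of $d\sigma$, so it is a multiple of $\mu$.

For $C\in\cU$, the Lie algebra of $G_\tau$ applied to $C$ yields all $\tau$-real forms. Hence $C$ has no critical point on $\cN\setminus0$. There is thus a vector field $Z$ on $\cN\setminus0$, depending smoothly on $C$, which lowers degrees of homogeneity by one and satisfies $ZC=1$. Away from the vertex we integrate by parts repeatedly, using $e^{iC}=-iZe^{iC}$. As $e^{-\epsilon K}$ is a symbol of order zero, uniformly in $\epsilon$, each step lowers the growth of the amplitude by one (compare \cite[\S7.8]{Ho}). This proves the bound. It also shows that for $p=1$ there is a uniform limit $I(C)$, independent of the cut-off. By (i), $I(C)=I(C_0)/\det C$.

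It remains to compute the oscillatory integral
\[
I(C_0)=c_\tau\int_0^\infty t^{2n-1}w(t)\,dt,\qquad w(t)=\int\cos\big(tC_0(\sigma)\big)\,d\sigma.
\]
In quaternionic type $w(t)=\cos t$, and the integral equals $(-1)^n(2n-1)!$. In real type $C_0(a\wedge b)$ is distributed as one coordinate on the unit sphere of $a^\perp$, so $w(t)=\Gamma(n-\frac12)(2/t)^{n-3/2}J_{n-3/2}(t)$. Weber's integral \cite[\S13.24]{Wa} gives
\[
\int_0^\infty t^{s-1}w(t)\,dt=\frac{2^{s-1}\,\Gamma(s/2)\,\Gamma(n-\frac12)}{\Gamma(n-\frac12-\frac s2)}
\]
for small $s>0$, and hence for all $s>0$ by analytic continuation. At $s=2n$ this is $-(2n-2)!$. In both cases $I(C_0)=1$.
\end{proof}

\subsection{The fibre integral}

Fix a metric $g$ and a conjugation $\tau$. We only use charts in which $\tau$ is standard. They are obtained from arbitrary charts by a substitution $\theta\to a(y)\theta$.

Let $\cX=\Pi TX\oplus\Pi TX$, where $\Pi$ reverses parity. The pull-back of $TX$ to $\cX$ has two tautological odd sections $\psi_1,\psi_2$. In a chart $\psi_A=(\eta_A,z_A)$, with $m$ anticommuting components $\eta_A^a$ and $2n$ commuting components $z_A^\alpha$. As before $\xi=z_1\wedge z_2$. We normalize the Berezin integral over $\eta$ by
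\begin{equation}
\label{eta}
\int\exp\Big(i\sum B_{ab}\,\eta_1^a\eta_2^b\Big)\,d\eta=\det B.
\end{equation}

Let $\cF$ be the space of functions on $\cX$ which locally are finite sums of terms $p(x,\psi)\,e^{-q(y,\xi)}$. Here $p$ is a polynomial in $\psi$, and $q$ is a polynomial of degree two in $\xi$ with positive quadratic part. All coefficients are smooth. By Taylor expansion in the nilpotent variables, $\cF$ is stable under changes of chart. It is also stable under differentiation.

Denote by $\natural$ the average over $SU(2)\subset SL_2$, acting on $(z_1,z_2)$. It replaces $p(z)e^{-q}$ by $p^\natural e^{-q}$, which is a function of $\xi$.

\begin{definition}
For $\Phi\in\cF$ we put
\[
\int\Phi\,d\psi=\int_\cN\Big(\int\Phi\,d\eta\Big)^\natural d\mu,\qquad\av{\Phi}=(\Ber g)^{-1}\int\Phi\,d\psi.
\]
\end{definition}

This is not an integral over the variables $z$, but it obeys the same rules.

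\begin{lemma}
\label{rules}
For $\Phi\in\cF$ the following holds.

(i) The integral $\int d\psi$ of any derivative of $\Phi$ with respect to a component of $\psi$ is zero.

(ii) If $A$ is an even matrix of superfunctions with body in $GL_m(\mR)\times G_\tau$, then
\[
\int\Phi(A\psi_1,A\psi_2)\,d\psi=(\Ber A)^2\int\Phi\,d\psi.
\]
In particular $\av{\Phi}$ is a function on $X$, independent of the chart.
\end{lemma}

\begin{proof}
Part (i) is clear for the variables $\eta$. The derivative of $p(z)e^{-q}$ with respect to $z_A^\alpha$ is the divergence of the vector field $W=p\,e^{-q}\,\partial/\partial z_A^\alpha$. Averaging commutes with the divergence. By the first fundamental theorem, $W^\natural$ is a sum of fields $F(\xi)L$. Here $F$ is a polynomial times $e^{-q}$, and $L\in\mathfrak{gl}_{2n}(\mC)$ acts on $z_1$ and $z_2$ simultaneously. The divergence of $FL$ is $LF+2(\tr L)F$. Differentiating lemma \ref{cone}(i) gives
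\[
\int_\cN\big(LF+2(\tr L)F\big)\,d\mu=0
\]
for $L$ in the Lie algebra of $G_\tau$. Since $F$ is holomorphic, this equation is complex linear in $L$, and so holds for all $L$.

If $A$ equals its body, (ii) follows from (\ref{eta}) and lemma \ref{cone}(i). It remains to treat $A=e^N$, where $N$ has nilpotent entries. The linear vector field induced by $N$ on the variables $\psi$ has divergence $-2\str N$. By (i), the function $j(t)=\int\Phi(e^{tN}\psi)\,d\psi$ therefore satisfies $j'=2(\str N)j$, and $j(1)=(\Ber A)^2j(0)$. Finally, $\Ber g$ transforms with the same factor under a change of chart.
\end{proof}

We need two odd vector fields on $\cX$. The first, $D$, is the horizontal lift of $\psi_1$. It acts as $\nabla_{\psi_1}$ on tensors pulled back from $X$, and $\nabla_D\psi_A=0$. The second, $\iota_Y$, is associated with an even vector field $Y$ on $X$. It is vertical, with $\iota_Y\psi_1=0$ and $\iota_Y\psi_2=Y$.

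\begin{lemma}
\label{stokes}
Let $\nu$ be as in section 2, with $\{\nu_0\ge0\}$ compact. For $\Psi\in\cF$ one has $\av{\iota_Y\Psi}=0$ and
\[
\int_XH(\nu)\av{D\Psi}dV=-\int_X\delta(\nu)\av{(\psi_1\nu)\Psi}dV.
\]
\end{lemma}

\begin{proof}
The first claim is lemma \ref{rules}(i). In a chart, the horizontal lift $Z^h$ of a vector field $Z$ on $X$ is $Z$ plus a linear vertical field. As $\nabla g=0$, it preserves the density $(\Ber g)^{-1}d\psi$ on the fibres. Lemma \ref{rules}(i) then gives $Z\av{\Psi}=\av{Z^h\Psi}$. Thus $\av{\cdot}$ commutes with covariant differentiation.

Since $\psi_1$ is parallel along horizontal lifts, the divergence of the vector field $\av{\psi_1\Psi}$ is $\av{D\Psi}$, up to a sign depending on the parity of $\Psi$. So $\int_X\av{D\Psi}dV=0$ if $\Psi$ has compact support in $X$. Apply this to $H_\epsilon(\nu)\Psi$, with $H_\epsilon$ a mollification of $H$, and let $\epsilon\to0$.
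\end{proof}

\section{The Euler density}

\subsection{Odd sectional curvature}

Consider the function
\[
\cK=\tfrac12\,g\big(R(\psi_1,\psi_1)\psi_2,\psi_2\big)
\]
on $\cX$. It is invariant under $(\psi_1,\psi_2)\to(t\psi_1,t^{-1}\psi_2)$. By (\ref{bianchi}) it is also invariant under $\psi_2\to\psi_2+t\psi_1$. Being a polynomial, it is then invariant under $SL_2$. Its body is therefore a quadratic form $K(y,\xi)$ on decomposable bivectors.

\begin{definition}
The function $K$ on $\cN$ is the odd sectional curvature of $g$. The metric is called positive if $\Real K>0$ on $\cN\setminus0$. It is called regular if $K$ is real on $\cN$ and $0$ is a regular value of $K$ on the total space of $\cN\setminus0$.
\end{definition}

\begin{lemma}
\label{prescribe}
Let $K'$ be a smooth field of quadratic forms on $\Lambda^2E$. There is a supersymmetric even tensor $h$, vanishing to second order along $X_0$, such that $g+\lambda h$ is a metric with odd sectional curvature $K+\lambda K'$ for all $\lambda\in\mC$. If $X$ and $K'$ are real, $h$ can be taken real.

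Consequently, every compact supermanifold with a metric has positive metrics. On a compact real supermanifold, the regular metrics are open and dense among the real metrics, in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
Polarize $K'(z_1\wedge z_2)$ in $z_1$ and in $z_2$. The resulting tensor is symmetric in both pairs of arguments. By $SL_2$-invariance it is also symmetric under exchange of the pairs and satisfies the cyclic identity. These are the symmetries of a curvature tensor on odd vectors. So $K'$ is the odd sectional curvature of an algebraic curvature tensor $R'$ on $E$.

In a chart, put $h(Y,Z)=-\frac13R'(Y,\vartheta,\vartheta,Z)$ with $\vartheta=\sum\theta^\alpha\partial_{\theta^\alpha}$. Adding $\lambda h$ does not change the $1$-jet of $g$ along $X_0$. It thus changes the curvature along $X_0$ only through second derivatives. As in the usual formula for a metric in normal coordinates, the change on $E$ is $\lambda R'$. This effect is linear over functions, so we can patch with a partition of unity.

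Now take $K'$ real and positive on $\cN\setminus0$. Then $g+\lambda h$ is positive for large $\lambda>0$. If $K$ is real, Sard's theorem for $K/K'$ shows that $g+\lambda h$ is regular for almost all real $\lambda$. Regularity is an open condition because the set of rays of $\cN$ is compact.
\end{proof}

\subsection{Definition and closed form}

\begin{definition}
The Euler density of a positive metric is
\[
e=(2\pi)^{-M/2}\av{e^{-\cK/2}}.
\]
\end{definition}

For $n=0$ only the integral over $\eta$ would remain, and $e$ would be Chern's integrand. For $n\ge1$ the radial integral can be carried out.

\begin{lemma}
\label{closed}
If $m$ is odd, $e=0$. If $m$ is even, then
\begin{equation}
\label{euler}
e=\frac{c_\tau\,(4\pi)^{-M/2}}{2\,\Ber g}\sum_{k\ge m/2}\Gamma\Big(k-\frac M2\Big)\int p_k(\sigma)\,K(\sigma)^{M/2-k}\,d\sigma,
\end{equation}
where $p_k=\frac1{k!}\int(K-\cK)^k\,d\eta$. The sum is finite.
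\end{lemma}

\begin{proof}
Expand $e^{-\cK/2}$ around $e^{-K/2}$. The difference $K-\cK$ is nilpotent, $SL_2$-invariant and quartic in $\psi$. So $p_k$ is a homogeneous polynomial of degree $2k-m$ in $\xi$, and it vanishes if $2k<m$. For odd $m$ it is an odd function, with integral zero. For even $m$ we use
\[
2^{-k}\int_0^\infty t^{2k-M-1}e^{-t^2K/2}\,dt=2^{-M/2-1}\,\Gamma\Big(k-\frac M2\Big)K^{M/2-k}.\qedhere
\]
\end{proof}

The exponents $M/2-k$ are negative integers. So (\ref{euler}) makes sense in a chart whenever $K$ has no zeros on $\cN\setminus0$. It is homogeneous of degree $M/2$ in $R$. On a real supermanifold, lemma \ref{rules}(ii) shows that $e$ is an $OSp(m|2n)$-invariant function of the components of $R$ in an orthonormal frame.

\begin{definition}
\label{defreg}
For a regular metric and even $m$, the distributions $e_\pm$ are defined by (\ref{euler}), with $K^{-j}$ replaced by $(K\pm i0)^{-j}$. The Euler density is $e=\frac12(e_++e_-)$. For odd $m$ we put $e=e_\pm=0$.
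\end{definition}

Here $(u\pm i0)^{-j}$ is pulled back by the function $K(y,\sigma)$, which is a submersion near its zeros (see \cite[\S\S3.2, 6.1]{Ho}). Independence of the chart is shown in the proof of theorem \ref{generic}. For $k\ge m/2$, the distribution (\ref{phi}) satisfies $\varphi_M^{(k)}(u)=(-1)^k\Gamma(k-M/2)u^{M/2-k}$. Hence
\begin{equation}
\label{eulerphi}
e=\frac{c_\tau\,(4\pi)^{-M/2}}{2\,\Ber g}\int d\sigma\int d\eta\;\varphi_M(\cK),
\end{equation}
which in real type is the integrand of (\ref{main}).

\section{Gauss--Bonnet formulas}

\subsection{Domains with boundary}

In this subsection $g$ is a positive metric. The function $\nu$ is as in section 2, and $\Omega_0=\{\nu_0\ge0\}$ is compact. We assume that the odd part of $\nabla^2\nu$ is $\tau$-real near $\partial\Omega_0$. This is automatic when $X$, $g$ and $\nu$ are real and $\tau$ is the natural conjugation.

For an even function $f$ and $s\ge0$ we put
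\[
A_s=-\frac{s^2}2|\nabla f|^2+is\,\nabla^2f(\psi_1,\psi_2)-\frac12\cK.
\]
The Hessian term is $SL_2$-invariant, so $e^{A_s}\in\cF$. We will study
\[
\mathcal J(s)=(2\pi)^{-M/2}\int_XH(\nu)\av{e^{A_s}}dV.
\]

\begin{lemma}
\label{exact}
With $Q=D+is\,\iota_{\nabla f}$ one has
\[
\frac{\partial}{\partial s}e^{A_s}=Q\big(i(\psi_2f)\,e^{A_s}\big).
\]
\end{lemma}

\begin{proof}
Write $F=\nabla f$, $T=\nabla_{\psi_1}F$, $\rho=R(\psi_1,\psi_1)$ and $\iota=\iota_F$. Then $T$ is odd, $\rho$ is even and skew, and $\nabla^2f(\psi_1,\psi_2)=g(T,\psi_2)$. Using (\ref{bianchi}) we find
\[
\begin{array}{lll}
D|F|^2=2g(T,F),\quad&D\,g(T,\psi_2)=\frac12g(\rho F,\psi_2),\quad&D\cK=0,\\[1mm]
\iota|F|^2=0,&\iota\,g(T,\psi_2)=-g(T,F),&\iota\cK=g(\rho F,\psi_2).
\end{array}
\]
It follows that
\[
DA_s=-s^2g(T,F)+\frac{is}2g(\rho F,\psi_2)=-is\,\iota A_s,
\]
so $QA_s=0$. Moreover $\psi_2f=g(F,\psi_2)$, and therefore
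\[
Q(i\psi_2f)=i\,g(T,\psi_2)-s|F|^2=\frac{\partial A_s}{\partial s}.\qedhere
\]
\end{proof}

We choose $f$ such that
\begin{itemize}
\item $f=-\nu$ near $\partial\Omega_0$,
\item the body $f_0$ is a real Morse function on $\Omega_0$,
\item the odd part $C$ of $\nabla^2f$ is $\tau$-real near $\Omega_0$, and lies in $\cU$ at the critical points of $f_0$.
\end{itemize}
The first two conditions are standard. The third can then be arranged away from the boundary, since adding a function quadratic in $\theta$ changes $C$ by any prescribed skew form.

\begin{lemma}
\label{limit}
For this choice of $f$ one has $\lim_{s\to\infty}\mathcal J(s)=\chi(\Omega_0)$.
\end{lemma}

\begin{proof}
The function $e^{A_s}$ is the product of
\[
\exp\Big(-\frac{s^2}2|\nabla f_0|^2+isC(\xi)-\frac12K(\xi)\Big)
\]
and a polynomial in $s$ and $\psi$. The same is true for its derivatives. As $C$ is real on $\cN$, the part of $\mathcal J(s)$ away from the critical points of $f_0$ is $O(s^Ne^{-cs^2})$ for some $N$ and some $c>0$. This includes the boundary terms contained in $H(\nu)$.

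Take a small chart centred at a critical point, and substitute $x\to x/s$, $\psi\to s^{-1/2}\psi$. By lemma \ref{rules}(ii) the two Jacobians $s^{-M}$ and $s^M$ cancel. The exponent becomes
\[
-\frac{s^2}2|\nabla f|^2(x/s)+i\,\nabla^2f_{x/s}(\psi_1,\psi_2)-\frac1{2s^2}\cK_{x/s}.
\]
Expand its exponential, together with the cut-off function and the density factors, in $\theta$ and $\eta$. The even function $|\nabla f|^2$ contains no terms linear in $\theta$, so all coefficients remain bounded as $s\to\infty$. The integrand is thus a finite sum of terms
\[
b(s,y)\,e^{-\frac{s^2}2|\nabla f_0|^2(y/s)}\int_\cN p(\xi)\,e^{iC(y/s,\xi)-K(y/s,\xi)/2s^2}\,d\mu,
\]
with $b$ bounded and $p$ a fixed polynomial. The integrals over $\cN$ are uniformly bounded by lemma \ref{cone}(ii). The exponential in front is at most $e^{-c|y|^2}$, because the critical point is nondegenerate. So we may take the limit under the integral over $y$.

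Let $S=\mathrm{diag}(S_0,S_1)$ be the Hessian at the critical point, regarded as an endomorphism of the tangent space. The exponent tends to $-\frac12|Sx|^2+i\,g(S\psi_1,\psi_2)$. Its nilpotent part does not involve $z$, so only terms with $p=1$ survive. By (\ref{eta}) and lemma \ref{cone}(ii), the fibre average contributes $\det S_0/\det S_1$. By (\ref{gauss}),
\[
\int e^{-|Sx|^2/2}\,dV=(2\pi)^{M/2}\,\frac{\det S_1}{|\det S_0|}.
\]
The critical point therefore contributes the sign of $\det S_0$ to $\lim\mathcal J(s)$. Since $\nabla f_0$ points outward along $\partial\Omega_0$, these signs add up to $\chi(\Omega_0)$ by the Poincar\'e--Hopf theorem.
\end{proof}

The solution of problem \textbf{P2} now follows.

\begin{theorem}[Gauss--Bonnet for domains]
\label{domain}
Let $g$ be a positive metric and let $\nu$ be as above. Then
\[
\chi(\Omega_0)=\int_X\big(H(\nu)\,e+\delta(\nu)\,\beta\big)\,dV,
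\]
where
\[
\beta=\frac{i}{(2\pi)^{M/2}}\int_0^\infty\av{(\psi_1\nu)(\psi_2\nu)\exp\Big(-\frac{s^2}2|\nabla\nu|^2-is\,\nabla^2\nu(\psi_1,\psi_2)-\frac12\cK\Big)}ds.
\]
In particular, $\int_Xe\,dV=\chi(X_0)$ if $X$ is compact.
\end{theorem}

\begin{proof}
By lemmas \ref{exact} and \ref{stokes}, and because $f=-\nu$ near the boundary,
\[
\mathcal J'(s)=i\,(2\pi)^{-M/2}\int_X\delta(\nu)\av{(\psi_1\nu)(\psi_2\nu)\,e^{A_s}}dV.
\]
Near the boundary, the integrand and its derivatives are $O(s^Ne^{-cs^2})$, as in the proof of lemma \ref{limit}. We integrate over $s$ from $0$ to $\infty$, and use $\mathcal J(0)=\int_XH(\nu)\,e\,dV$ and lemma \ref{limit}. For the last claim, take $\nu=1$.
\end{proof}

\begin{remark}
The functions $\psi_A\nu$ are odd, so their product annihilates the normal components of $\psi_1$ and $\psi_2$ in the exponent. After the substitution $s\to s/|\nabla\nu|$, one sees that $\beta/|\nabla\nu|$ depends only on the tangential components of $R$ and on the second fundamental form of the hypersurface $\nu=0$, as in Chern's formula \cite{Ch2}.
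\end{remark}

\subsection{Generic metrics}

We can now remove the positivity assumption and solve problem \textbf{P1}.

\begin{theorem}[Gauss--Bonnet--Chern]
\label{generic}
Let $X$ be a compact supermanifold of dimension $m|2n$ with a regular metric. Then $e_\pm$ are independent of the charts, and
\[
\int_Xe\,dV=\int_Xe_\pm\,dV=\chi(X_0).
\]
In particular, for even $m$, formula (\ref{main}) holds for an open and dense set of metrics on every compact real supermanifold.
\end{theorem}

\begin{proof}
For odd $m$ all terms vanish, so let $m$ be even. Choose $K'$ real and positive on $\cN\setminus0$, and $h$ as in lemma \ref{prescribe}. The values of $-K/K'$ lie in a compact real interval $I$. For $\lambda\in\mC\setminus I$, let $e_\lambda$ be the expression (\ref{euler}) for the metric $g+\lambda h$, and let $dV_\lambda$ be its volume.

Since $h$ is nilpotent, the coefficients $p_k$, the factor $(\Ber g)^{-1}$ and the volume of this metric depend polynomially on $\lambda$. The remaining factors are negative powers of $K+\lambda K'$. So in each chart $e_\lambda$ is holomorphic in $\lambda$ on the connected set $\mC\setminus I$.

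For large real $\lambda$ the metric is positive. Then $e_\lambda$ is independent of the chart, and
\begin{equation}
\label{holo}
\int_Xe_\lambda\,dV_\lambda=\chi(X_0)
\end{equation}
by theorem \ref{domain}. By the identity theorem, both statements hold for all $\lambda\notin I$.

Now put $\lambda=\pm i\epsilon$. As $0$ is a regular value of $K/K'$, we have
\[
(K\pm i\epsilon K')^{-j}=(K')^{-j}\,(K/K'\pm i\epsilon)^{-j}\longrightarrow(K\pm i0)^{-j}\qquad(\epsilon\downarrow0)
\]
as distributions in $(y,\sigma)$. Hence $e_\lambda\to e_\pm$, and the first claims follow from (\ref{holo}). The last claim follows from (\ref{eulerphi}) and lemma \ref{prescribe}.
\end{proof}

\begin{remark}
\label{product}
The theorem cannot extend to all metrics. On $X_0\times\mR^{0|2n}$ with the product metric, the curvature and its covariant derivatives do not depend on $\theta$. Every function of them has Berezin integral zero, whatever $\chi(X_0)$ is. For this metric $K$ vanishes identically.
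\end{remark}

\subsection{Hypersurfaces and the supersphere}

In two cases the Euler density is elementary. We write $\Sigma_N=2\pi^{N/2}/\Gamma(N/2)$.

\begin{corollary}
\label{hyper}
Let $m$ be even.

(i) Let $X$ be a compact hypersurface in $\mR^{m+1|2n}$, given by a real equation $\nu=0$. If its shape operator $S$ is invertible on $E$, then
\[
\int_{\mR^{m+1|2n}}\delta(\nu)\,|\nabla\nu|\,\Ber S=\tfrac12\,\Sigma_{M+1}\,\chi(X_0).
\]

(ii) A compact supermanifold of dimension $m|2n$ and constant real curvature $\kappa\neq0$ has volume $\frac12\,\Sigma_{M+1}\,\kappa^{-M/2}\chi(X_0)$.
\end{corollary}

\begin{proof}
In both cases $\cK=\kappa\,B(\psi_1,\psi_2)^2$. In (i) this is the Gauss equation, with $\kappa=1$ and $B$ the second fundamental form. In (ii) we take $B=g$. The odd part of $B$ is symplectic. Reducing its structure group to a maximal compact subgroup gives a conjugation of quaternionic type for which this odd part lies in $\cU$. Then $K$ is real and has no zeros, so theorem \ref{generic} applies.

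By homogeneity it suffices to compute $e$ for $\kappa=1$. If the even block of $B$ is invertible, a change of frame as in lemma \ref{rules}(ii) gives $B(\psi_1,\psi_2)=\sum\pm\eta_1^a\eta_2^a+C_0(\xi)$. By (\ref{eta}),
\[
e=(2\pi)^{-M/2}\Ber(g^{-1}B)\,(-1)^{m/2}c_\tau\int_0^\infty t^{2n-1}\frac{d^m}{dt^m}e^{-t^2/2}\,dt.
\]
The last integral equals $(2n-1)!\,2^{M/2}\sqrt\pi/\Gamma(\frac{1-M}2)$. The reflection formula then gives
\[
e=\frac2{\Sigma_{M+1}}\Ber(g^{-1}B).
\]
Both sides are polynomials in the even block of $B$, so this holds in general. Finally, using $\nu$ as a coordinate shows that integration against $\delta(\nu)|\nabla\nu|$ is integration over $X$.
\end{proof}

For the unit supersphere one has $\Ber S=1$ and $\chi(X_0)=2$. The corollary then returns the area $\Sigma_{M+1}$ of \cite{DBS,CDS}, also in negative superdimension. This confirms the constants used above.

\section{Other curvature integrals}

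In this section supermanifolds and metrics are real, and $\tau$ is the natural conjugation. A \emph{curvature invariant} is a smooth $OSp(m|2n)$-invariant function $a$ of the components of $R,\nabla R,\ldots,\nabla^lR$ in an orthonormal frame, defined on the open set where $K>0$. The group includes the reflections in $O(m)$. We call $a$ \emph{topological} if, on every compact supermanifold of dimension $m|2n$, the integral $\int_Xa\,dV$ is the same for all positive metrics. By theorem \ref{domain}, the Euler density is topological.

For polynomial invariants on ordinary manifolds, Gilkey \cite{Gi} proved Singer's conjecture that the only such integrals are multiples of the Euler characteristic. Our invariants are not polynomial, so we use a cutting and pasting argument in the spirit of \cite{KKNO}. The result solves problem \textbf{P3}.

\begin{theorem}
\label{unique}
Let $a$ be a topological curvature invariant. There is a constant $c$ such that
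\[
\int_Xa\,dV=c\,\chi(X_0)
\]
for every compact supermanifold $X$ of dimension $m|2n$ with a positive metric. If $a$ extends smoothly to all values of $R,\ldots,\nabla^lR$, in particular if it is a polynomial, then all these integrals vanish.
\end{theorem}

\begin{proof}
Denote the integral by $I(X)$. By Batchelor's theorem \cite{Ba}, we may take $X$ to be the split supermanifold of a real vector bundle on $X_0$. We fix a symplectic form on this bundle. Metrics with this odd part can be patched by partitions of unity. Positivity can then be restored by lemma \ref{prescribe}, with $K'$ supported where it is needed. So a positive metric given near a compact set extends to a positive metric on $X$. For $m=0$ the first claim is clear, so let $m\ge1$.

We first note that $I(Y\times\mS^1)=0$ for every compact $Y$ of dimension $m-1|2n$ with a positive metric. Indeed, for a product metric the integral is proportional to the length of the circle, and it is also independent of that length.

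Take a Morse function on $X_0$ with distinct critical values. Cut $X$ along regular levels into pieces $W_1,\ldots,W_r$, each containing one critical point. Choose a positive metric which is a product near the cuts. The doubles $\widehat W_i$ inherit positive metrics. As $a$ is local and invariant under reflections,
\[
2I(X)=\sum_iI(\widehat W_i).
\]

Let $W$ be one of the pieces, with lower boundary $Y$ and a critical point of index $j$. It is obtained from $Y\times[0,1]$ by attaching a handle $D^j\times D^{m-j}$ (see \cite{Mi}). Hence $\widehat W$ arises from $Y\times\mS^1$ by replacing $\mS^{j-1}\times D^{m-j+1}$ with $D^j\times\mS^{m-j}$. The handle is contractible, so the symplectic bundle is trivial on these two model regions, compatibly along their common boundary.

Fix, once and for all, positive metrics on neighbourhoods of the two model regions which agree near the common boundary. Extend them by one and the same positive metric on the complement. Then
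\[
I(\widehat W)=I(\widehat W)-I(Y\times\mS^1)
\]
is the difference of the integrals over the two model regions. It is a number $2c_j$ which depends only on $j$. Thus $I(X)$ is the sum of the numbers $c_j$ over the critical points.

Introducing a cancelling pair of critical points of indices $j$ and $j+1$ does not change $I(X)$. So $c_j+c_{j+1}=0$, and $I(X)=c_0\,\chi(X_0)$.

Finally, suppose that $a$ extends smoothly. For odd $m$ there is nothing left to prove. For even $m$, let $g$ be the product metric on $\mS^m\times\mR^{0|2n}$. By lemma \ref{prescribe} it is the limit of positive metrics $g+\lambda h$, $\lambda\downarrow0$. Hence $2c$ equals the integral of $a$ for $g$, which is zero by remark \ref{product}.
\end{proof}

\begin{remark}
For example, let $M=2$. The total scalar curvature of the unit supersphere is $8\pi$, just as for the ordinary $2$-sphere. By theorem \ref{unique}, the total scalar curvature is nevertheless not independent of the metric when $n\ge1$. The invariant is obtained from $\cK\log|\cK|$, as in (\ref{main}). In every even superdimension, the singularity of the integrand at $K=0$ is necessary.
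\end{remark}

\end{document}
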